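\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{times,microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rdist}{rdist}
\DeclareMathOperator{\flt}{Flt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Lifting Extension Complexity Bounds\\ to Mixed-Integer Formulations via Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many integer variables does a small mixed-integer model of a given problem need? The main general tool for this question is a theorem of Cevallos, Weltge, and Zenklusen: a mixed-integer extended formulation with $m$ inequalities and $k$ integer variables can be replaced, at an additional error of $\delta$, by a linear one of size $m(1+k/\delta)^{O(k)}$. Their proof eliminates the integer variables one at a time, using the Flatness Theorem in each round.

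We give a short, self-contained proof of this theorem in full generality. We sort the feasible points by the residues of their integer variables modulo a single number, and take the affine hull of each class. The analysis consists of rounding the coefficients of one affine combination. It uses no geometry of numbers and no induction, and it gives an explicit size bound.
\end{abstract}

{\small\textbf{Keywords:} mixed-integer formulations, extension complexity, residue classes}

\section{Introduction}

Many polytopes of combinatorial optimization have no small linear description, even with auxiliary variables, and yet are easy to model once some variables are required to be integers. As the number of such variables governs the running time of general integer programming algorithms, one would like to know how small it can be. For polynomial-size formulations of the matching polytope of the complete graph on $n$ vertices, Hildebrand, Weismantel, and Zenklusen~\cite{HWZ} proved a lower bound of $\Omega(\sqrt{n/\log n})$. Cevallos, Weltge, and Zenklusen~\cite{CWZ} then found a general reduction to the approximate linear setting, and obtained the nearly tight bound $\Omega(n/\log n)$ for matchings, cuts, odd cuts, and traveling salesman tours. Schade, Sinha, and Weltge~\cite{SSW} later invoked the same reduction to prove nearly tight bounds for stable set and knapsack polytopes.

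The purpose of this paper is to give a simpler proof of that reduction. We first recall the notions from~\cite{CWZ} that are needed to state it.

\medskip

The \emph{size} of a polyhedron is its number of facets. A nonempty polyhedron has size at most $m$ exactly if it can be described by at most $m$ linear inequalities and any number of linear equations. Errors are measured by the \emph{relative distance} of nonempty convex sets $A\subseteq B\subseteq\R^d$,
\begin{equation}\label{eq:rdist}
  \rdist(A,B)\coloneqq\sup_{f\colon\R^d\to\R\text{ linear}}\ 
  \frac{\sup_{b\in B}\inf_{a\in A}|f(b)-f(a)|}{\diam f(A)}\enspace.
\end{equation}
Here $0/0$ and all fractions with infinite denominator count as $0$, and a positive numerator over $0$ counts as $\infty$. One also sets $\rdist(\emptyset,\emptyset)=0$ and $\rdist(\emptyset,B)=\infty$ for $B\neq\emptyset$.

\begin{definition}[\cite{CWZ}]
Let $C\subseteq\R^d$ be convex and $\eps\ge0$. Let $Q\subseteq\R^\ell$ be a polyhedron, and let $\pi\colon\R^\ell\to\R^d$ and $\sigma\colon\R^\ell\to\R^k$ be affine maps.
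\begin{enumerate}[label=(\roman*),itemsep=0em,topsep=0.2em]
\item The pair $(Q,\pi)$ is an \emph{$\eps$-LEF} (linear extended formulation) of $C$ if $C\subseteq\pi(Q)$ and $\rdist(C,\pi(Q))\le\eps$. Its size is the size of $Q$.
\item The triple $(Q,\sigma,\pi)$ is an \emph{$\eps$-MILEF} (mixed-integer linear extended formulation) of $C$ if the set $\bar C\coloneqq\pi\big(\conv(Q\cap\sigma^{-1}(\Z^k))\big)$ satisfies $C\subseteq\bar C$ and $\rdist(C,\bar C)\le\eps$. It has \emph{complexity} $(m,k)$ if $Q$ has size at most $m$.
\end{enumerate}
\end{definition}

No boundedness or rationality is assumed. Throughout, we take $C\ne\emptyset$ and $m,k\ge1$, since otherwise integrality can be removed at no cost.\footnote{If $C=\emptyset$, use the empty polyhedron. If $k=0$, the MILEF is a LEF. If $C\neq\emptyset$ and $m=0$, then $Q$ is an affine subspace and $Q\cap\sigma^{-1}(\Z^k)$ is a translate of an additive group. Its convex hull is then an affine subspace, which has size $0$.}

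\subsection{Main results and consequences}

We prove the main theorem of~\cite{CWZ}, with the exponent $O(k)$ made explicit.

\begin{theorem}[{cf.\ \cite[Thm.~4]{CWZ}}]\label{thm:main}
Let $\eps\in[0,1]$ and $\delta\in(0,1]$. Every convex set with an $\eps$-MILEF of complexity $(m,k)$ has an $(\eps+\delta)$-LEF of size at most $m\,(1+k/\delta)^{4k}$.
\end{theorem}

(Statement numbers for~\cite{CWZ} refer to its arXiv version.) The theorem is applied as follows. Suppose that, for some $\delta\in(0,1]$, every $\delta$-LEF of $C$ has size at least $L$. Then every $0$-MILEF of $C$ of complexity $(m,k)$ satisfies $m(1+k/\delta)^{4k}\ge L$. If $L=2^{\Omega(n)}$ and $1/\delta$ is polynomial in $n$, then $m\le\sqrt L$ forces $k=\Omega(n/\log n)$. The applications in~\cite{CWZ,SSW} can use Theorem~\ref{thm:main} without change.

The original argument, which is the only earlier proof we know, covers the feasible points by a few affine subspaces and applies Balas' disjunctive formulation~\cite{Balas} to the resulting slices of $Q$. We keep this plan. The work lies in finding the subspaces. In~\cite{CWZ}, the Flatness Theorem shows that, whenever a slice approximates its mixed-integer hull poorly, the integer variables have small lattice width on that hull. The slice is cut into lattice hyperplanes, a unimodular transformation removes one integrality constraint, and the construction recurses.

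We replace all of this by a direct definition: \emph{the subspaces are the affine hulls of the residue classes of the feasible points modulo one integer $N$}. The proof that they work takes one paragraph.

Its ingredients have a history. Sorting by parity to obtain integral midpoints is classical, and Lubin, Vielma, and Zadik~\cite{LVZ} use it to prove that certain sets have no mixed-integer convex formulation. Closest to our approach is the integer programming algorithm of Dadush, Eisenbrand, and Rothvoss~\cite{DER}, which enumerates residues modulo some $N\ge5(k+1)$ and exploits that an average of $N$ congruent integer points is integral. Our rounding step is the standard argument that a $k$-dimensional lattice simplex has covering radius at most $k$ (see~\cite{CSS} for this bound). Finally, the idea of moving a point slightly towards the mixed-integer hull until it becomes feasible appears in~\cite[Lem.~14]{CWZ}. What we add is the choice of subspaces, and the observation that with this choice, rounding does the job of the Flatness Theorem and the recursion.

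\subsection{Organization of the paper}

Section~\ref{sec:basics} records two routine facts, whose proofs are in Appendix~\ref{app}. In Section~\ref{sec:outline}, we derive Theorem~\ref{thm:main} from a statement about slices of convex sets, which we prove in Section~\ref{sec:slices}. Section~\ref{sec:towards} discusses the quality of the bound. No outside result is used in the proof of Theorem~\ref{thm:main}.

\section{Relative distance and unions of polyhedra: basic facts}\label{sec:basics}

For a compact interval $I=[\alpha,\beta]$ and $\eps\ge0$, let
\[
  I^\eps\coloneqq[\alpha-\eps(\beta-\alpha),\ \beta+\eps(\beta-\alpha)]\enspace.
\]
All we need about the relative distance is the following rewording of its definition.

\begin{lemma}\label{lem:rdist}
Let $A\subseteq B\subseteq\R^d$ be nonempty convex sets and $\eps\ge0$. Then $\rdist(A,B)\le\eps$ if and only if $f(A)\subseteq I$ implies $f(B)\subseteq I^\eps$, for every linear $f\colon\R^d\to\R$ and every compact interval $I$.
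\end{lemma}

The second fact is the disjunctive formulation, which is also used in~\cite{CWZ}.

\begin{lemma}[Balas~\cite{Balas}]\label{lem:balas}
Let $U$ be the union of $p\ge1$ nonempty polyhedra in $\R^\ell$, each of size at most $m$. There are a polyhedron $Q'$ of size at most $p(m+1)$ and a linear map $\tau$ with $U\subseteq\tau(Q')\subseteq\cl(\conv U)$.
\end{lemma}

\section{From slices to linear formulations}\label{sec:outline}

The core of the proof is the next statement. It covers the mixed-integer points of a convex set by few subspaces, on which dropping integrality does little harm.

\begin{theorem}\label{thm:slices}
Let $k,M\in\Z_{\ge1}$, let $D\subseteq\R^\ell$ be convex, let $\sigma\colon\R^\ell\to\R^k$ be affine, and put $S\coloneqq D\cap\sigma^{-1}(\Z^k)$. Then $S$ is covered by a family $\calH$ of at most $(M+k)^k$ affine subspaces, each meeting $S$, such that every $y\in D\cap H$ with $H\in\calH$ can be written as
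\begin{equation}\label{eq:extrapolate}
  y=u+\frac kM\,(u-v)\qquad\text{with }u,v\in\conv S\enspace.
\end{equation}
\end{theorem}

Before proving it, we show that it yields a sharper form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:strong}
Let $\eps\ge0$ and $\delta>0$. Every convex set $C$ with an $\eps$-MILEF of complexity $(m,k)$ has an $(\eps+\delta+2\eps\delta)$-LEF of size at most $(m+1)\,(k+\lceil k/\delta\rceil)^k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:strong} with $\delta/3$ in place of $\delta$. Since $\eps\le1$, the error is at most $\eps+\delta$. For $t\coloneqq k/\delta\ge k\ge1$, we have $k+\lceil3t\rceil\le1+4t\le(1+t)^3$ and $m+1\le2m\le m(1+t)^k$. Hence the size is at most $m(1+t)^{4k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $(Q,\sigma,\pi)$ be the given $\eps$-MILEF. Apply Theorem~\ref{thm:slices} with $D=Q$ and $M=\lceil k/\delta\rceil$, and then Lemma~\ref{lem:balas} to $U\coloneqq\bigcup_{H\in\calH}(Q\cap H)$. We obtain a polyhedron $Q'$ of the claimed size and a linear map $\tau$ with
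\[
  S\subseteq U\subseteq\tau(Q')\subseteq\cl(\conv U)\enspace.
\]
We check that $(Q',\pi\circ\tau)$ is the desired LEF. As $\tau(Q')$ is convex, $C\subseteq\pi(\conv S)\subseteq\pi(\tau(Q'))$.

To bound the error, let $f$ be linear with $f(C)\subseteq I$, where $I$ is a compact interval of length $w$, and put $g\coloneqq f\circ\pi$. By Lemma~\ref{lem:rdist}, $g$ maps $\conv S$ into $I^\eps$, an interval of length $(1+2\eps)w$. Writing $y\in U$ as in~\eqref{eq:extrapolate}, we get $g(u)\in I^\eps$ and
\[
  |g(y)-g(u)|=\frac kM\,|g(u)-g(v)|\le\delta(1+2\eps)w\enspace.
\]
Thus $U$ lies in $g^{-1}(I^{\eps+\delta+2\eps\delta})$. This set is closed and convex, so it contains $\tau(Q')$ as well. By Lemma~\ref{lem:rdist}, $\rdist(C,\pi(\tau(Q')))\le\eps+\delta+2\eps\delta$.
\end{proof}

\section{Slicing along residue classes}\label{sec:slices}

Take integer vectors that are congruent modulo $N$. If we combine them with integer coefficients that sum to $N$ and divide by $N$, the result is integral, even when some coefficients are negative. The proof below uses rounding to produce such coefficients.

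\begin{proof}[Proof of Theorem~\ref{thm:slices}]
Let $N\coloneqq M+k$. For $r\in\{0,\dots,N-1\}^k$, define
\[
  S_r\coloneqq\{x\in S:\sigma(x)\equiv r \pmod N\}\enspace,
  \qquad\text{and let}\qquad
  \calH\coloneqq\{\aff S_r:S_r\ne\emptyset\}\enspace.
\]
These are at most $N^k$ subspaces. Each of them meets $S$, and together they cover $S$.

Let $y\in D\cap\aff S_r$. Then $\sigma(y)$ lies in $\aff\sigma(S_r)\subseteq\R^k$, so there are $x_0,\dots,x_k\in S_r$, not necessarily distinct, and real numbers $\lambda_0,\dots,\lambda_k$ with
\[
  \sigma(y)=\sum_{i=0}^k\lambda_i\,\sigma(x_i)\qquad\text{and}\qquad\sum_{i=0}^k\lambda_i=1\enspace.
\]
Choose integers $n_i\ge M\lambda_i$ with $\sum_{i=0}^kn_i=N$. This is possible because $\sum_{i=0}^k\lceil M\lambda_i\rceil$ is an integer smaller than $M+k+1$, and hence at most $N$. The numbers $n_i-M\lambda_i$ are nonnegative and sum to $k$, so
\[
  v\coloneqq\frac1k\sum_{i=0}^k(n_i-M\lambda_i)\,x_i\in\conv S
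  \qquad\text{and}\qquad
  u\coloneqq\frac{My+kv}{N}\in D\enspace.
\]
Since $\sigma$ is affine,
\[
  N\sigma(u)=M\sigma(y)+k\,\sigma(v)=\sum_{i=0}^kn_i\,\sigma(x_i)\equiv Nr\equiv0\pmod N\enspace.
\]
Therefore $\sigma(u)\in\Z^k$, that is, $u\in S$. Solving $Nu=My+kv$ for $y$ gives~\eqref{eq:extrapolate}.
\end{proof}

\section{Towards better bounds}\label{sec:towards}

We close with two remarks on the number of slices.

\paragraph{Comparison with the flatness bound}
In~\cite[Thms.~10 and~11]{CWZ}, the number of slices is bounded by $\big(1+\frac{1+\delta}{\delta}\flt(k)\big)^k$, where $\flt(k)$ is the supremum of the lattice widths of closed full-dimensional convex sets in $\R^k$ without integer points. For small $\eta>0$, the simplex $\{x:x_i\ge\eta\text{ for all }i,\ \sum_ix_i\le k-\eta\}$ has no integer point and has lattice width $k-(k+1)\eta$. Hence $\flt(k)\ge k$, and
\[
  k+\lceil k/\delta\rceil\le1+\frac{1+\delta}{\delta}\,k\le1+\frac{1+\delta}{\delta}\flt(k)\enspace.
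\]
So our bound is never larger than that one, whatever the true value of $\flt(k)$.

\paragraph{The modulus must grow with $k$}
Fix any modulus $N$, let $\sigma$ be the identity on $\R^k$, and let $D=\{x:x_i>-1\text{ for all }i,\ \sum_ix_i<N+1\}$. The class $S_0$ contains $0,Ne_1,\dots,Ne_k$, so its slice is all of $D$. The first coordinate ranges over $[0,N]$ on $\conv S$ and has supremum $N+k$ on $D$. The error is thus at least $k/N$, while for $N>k$ our analysis gives $k/(N-k)$. A bound of the form $m(1+1/\delta)^{O(k)}$ in Theorem~\ref{thm:main} therefore cannot be obtained just by choosing a smaller modulus. We do not know whether such a bound holds.

\appendix
\section{Basic facts: proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:rdist}]
Fix $f$. If $f(A)$ is unbounded, then the fraction in~\eqref{eq:rdist} is $0$ and no compact interval contains $f(A)$. Otherwise, let $J\coloneqq\cl f(A)$. The fraction is at most $\eps$ exactly if $f(B)\subseteq J^\eps$, also when $J$ is a single point. Finally, $J^\eps\subseteq I^\eps$ for every compact interval $I\supseteq f(A)$.
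\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balas}]
Write the polyhedra as $P_j=\{y:A_jy\le b_j,\ E_jy=c_j\}$, each with at most $m$ inequalities. Define
\[
  Q'\coloneqq\Big\{(y_j,t_j)_{j=1}^p:\ A_jy_j\le t_jb_j,\ \ E_jy_j=t_jc_j,\ \ t_j\ge0\ \text{ for all }j,\ \ \sum\nolimits_jt_j=1\Big\}\enspace,
\]
and let $\tau$ map a point to $\sum_jy_j$. This description has at most $p(m+1)$ inequalities. Setting $t_j=1$ and all other blocks to zero shows $P_j\subseteq\tau(Q')$. Conversely, a point of $Q'$ with all $t_j>0$ is mapped to $\sum_jt_j(y_j/t_j)\in\conv U$. Such points exist because each $P_j$ is nonempty, and so they are dense in the convex set $Q'$. Hence $\tau(Q')\subseteq\cl(\conv U)$.
\end{proof}

\end{document}
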